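# Sharp existence criteria and small-range asymptotics for the principal eigenvalue of time-periodic cooperative systems with nonlocal dispersal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the principal spectral theory of Wu, Li, Sun and Vo for time-periodic cooperative systems with coupled nonlocal terms. Without any irreducibility assumption, we characterize the existence of the principal eigenvalue and compute its multiplicity. We also find the exact integral condition under which it exists for every strength of the nonlocal term. This condition is strictly weaker than the usual non-integrability condition. We then let the dispersal range tend to zero. For every cost parameter $m\ge0$, allowing strong coupling and nonsymmetric kernels, we show that the principal eigenvalue eventually exists and determine its leading coefficient. For conservative dispersal with centered kernels, we identify the finer behavior in each of the ranges $0<m<2$, $m=2$ and $m>2$. For $0<m<2$ and strong coupling, the limit formula holds when the ratios of the dispersal rates have Hölder exponent greater than $m/2$, and this threshold is optimal.

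## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain and let $\tau>0$. For $\varphi=(\varphi_1,\dots,\varphi_l)^T$, consider
$$
\mathcal L\varphi=-\tau\varphi_t+D(x,t)\mathcal P\varphi+A(x,t)\varphi,\qquad
(\mathcal P\varphi)_i(x,t)=\int_\Omega k_i(x,y,t)\varphi_i(y,t)\,dy .
$$
The matrices $D=(d_{ij})$, $A=(a_{ij})$ and the kernels $k_i$ are continuous and $1$-periodic in $t$. As in [22], we always assume:

- **(H1)** $d_{ij}\ge0$ and $d_{ii}>0$.
- **(H2)** $a_{ij}\ge0$ for $i\ne j$.
- **(H3)** $k_i\ge0$ and $k_i(x,x,t)>0$.

The coupling is called *weak* when $D$ is diagonal and *strong* otherwise.

### 1.1. Background and main contributions

A nonlocal dispersal operator need not have a principal eigenvalue. Coville [5] gave a sufficient non-integrability condition, and time-periodic criteria followed for equations [16] and systems [2, 8].

For $\mathcal L$, Wu, Li, Sun and Vo [22, Theorems 1.3 and 1.4] proved that a spectral gap is sufficient, as is the non-integrability condition. They obtained necessity of the gap and simplicity when $D$ or $A$ is irreducible at every point. In the autonomous case, Lin, Cheng and Wang [10] have since treated reducible systems by a block decomposition, and they record the gap criterion for one block. Wang and Zhang [21] proved the non-integrability criterion for autonomous weakly coupled systems that are irreducible at one point.

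Small dispersal range was studied for scalar equations in [3, 18, 19]. For systems, the dispersal-range theorem of [22] gives the small-range limit for weak coupling, radial kernels and $0\le m\le2$, with constant rates when $m<2$.

With nonsymmetric kernels, autonomous results are available. Du, Fang and Ni [6] treated scalar problems on long intervals. Hamilton–Jacobi limits were obtained by Piatnitski and Rybalko [15] for scalar operators, and by Vo and Xin [20] for weakly coupled, spatially periodic systems. For parabolic operators, time-periodic Hamilton–Jacobi limits were found by Liu and Lou [13] and Liu [12]. Their regimes are the model for those in Theorem 1.4.

Our contributions are the following.

**(i)** Under (H1)–(H3) alone, we make the assertions of [22, Theorem 1.3] on existence, simplicity and strict positivity into equivalences. We replace the condition of [22, Theorem 1.4] by an optimal one. For a quadratic maximum, strong coupling can raise the critical dimension from $2$ to $2l$.

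**(ii)** We find the leading small-range coefficient for all $m\ge0$. The coefficients are merely continuous, the coupling may be strong, and the kernels need no symmetry. A transition occurs at $m=1$.

**(iii)** We extend the small-range limits of [22] to strong coupling, anisotropic kernels, variable rates and $m>2$. For $m<2$ we find the sharp spatial Hölder threshold.

### 1.2. Notations and basic definitions

Put $\mathbb T=\mathbb R/\mathbb Z$, $Q=\bar\Omega\times\mathbb T$, $X=C(\bar\Omega,\mathbb R^l)$ and $\mathcal X=C(Q,\mathbb R^l)$. The domain of $\mathcal L$ is $\mathcal X_1=\{\varphi\in\mathcal X:\varphi_t\in\mathcal X\}$. Inequalities and positive parts are componentwise, $\varphi\gg0$ means that every component is everywhere positive, and $\mathbf 1=(1,\dots,1)^T$. The letters $c,C$ denote positive constants that may change from line to line.

We write $s(\cdot)$ for the spectral bound and $r(\cdot)$ for the spectral radius. The *principal spectrum point* $s(\mathcal L)$ is the *principal eigenvalue* if it is an isolated eigenvalue with a nonnegative eigenfunction.

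Write $\mathcal L=\mathcal M+\mathcal N$, where $\mathcal M=D\mathcal P$ and $\mathcal N=-\tau\partial_t+A$. Let $M(x)$ be the period map of $\tau u'=A(x,t)u$, and set
$$
\lambda_A(x)=\tau\ln r(M(x)),\qquad \lambda_*=\max_{\bar\Omega}\lambda_A=s(\mathcal N),\qquad
G(x)=\sum_{n\ge0}e^{-n\lambda_*/\tau}M(x)^n .
$$
The entries of $G(x)$ belong to $[0,\infty]$.

For $i\ne j$, draw an edge $j\to i$ if $d_{ij}+a_{ij}\not\equiv0$ on $Q$. The strongly connected components of this graph are the *classes*. A class is *initial* if no edge enters it from another class. A class $I$ is *dominant* if the corresponding diagonal block satisfies $s(\mathcal L_I)=s(\mathcal L)$.

### 1.3. Main results

**Theorem 1.1 (Existence and multiplicity of the principal eigenvalue).** *The following are equivalent.*

- (a) *$\mathcal L$ has a principal eigenvalue.*
- (b) *$s(\mathcal L)>\lambda_*$.*
- (c) *$\mathcal M(\alpha-\mathcal N)^{-1}\phi\ge\phi$ for some $\alpha>\lambda_*$ and some nonzero $\phi\ge0$ in $\mathcal X$.*

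*When they hold, the algebraic multiplicity of $s(\mathcal L)$ is the number of dominant classes, and there is a principal eigenfunction $\varphi\gg0$ if and only if the dominant classes are exactly the initial ones.*

*If there is only one class and* (b) *fails, then $\mathcal L$ has no nonnegative eigenfunction at all.*

**Theorem 1.2 (The optimal integral criterion).** *There is $\varepsilon_*\in[0,\infty)$ such that, for $\varepsilon>0$, the operator $\varepsilon\mathcal M+\mathcal N$ has a principal eigenvalue if and only if $\varepsilon>\varepsilon_*$. Moreover, $\varepsilon_*=0$ if and only if*
$$
\int_\Omega G_{ij}(x)\,dx=\infty\quad\text{for some } i,j \text{ in the same class}. \tag{1.1}
$$

**Remark 1.3.** By (2.4) below, the condition $(\lambda_*-\lambda_A)^{-1}\notin L^1$ of [22] implies (1.1). The converse fails, even for autonomous systems satisfying the irreducibility assumption of [22].

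Indeed, let $0\in\Omega$, let all $d_{ij}$ be positive, and let $A=-|x|^2\mathrm{Id}+Z$, where $Z$ is the nilpotent Jordan block of size $l$. Then $\lambda_A=-|x|^2$, so the condition of [22] holds only for $N\le2$. However, $M(x)^n=e^{-n|x|^2/\tau}e^{nZ/\tau}$, so the largest entry of $G$ is comparable to $|x|^{-2l}$. Thus $\varepsilon_*=0$ exactly when $N\le2l$.

We next introduce the dispersal range $\sigma>0$ and the cost parameter $m\ge0$:
$$
L_\sigma\varphi=-\tau\varphi_t+\sigma^{-m}\bigl(D\mathcal P_\sigma\varphi-D_0\varphi\bigr)+A\varphi .
$$
Here $D_0=\operatorname{diag}(d_1,\dots,d_l)$ with $0<d_i\in C(Q)$, and $\mathcal P_\sigma$ has kernels $k_{i,\sigma}(x-y,t)=\sigma^{-N}k_i((x-y)/\sigma,t)$. The matrices $D,D_0,A$ do not depend on $\sigma$. We assume:

- **(H4)** Each $k_i(\cdot,t)$ has integral $1$ and is supported in a fixed ball $\{|z|\le R\}$.
- **(H5)** $D(x,t)+A(x,t)$ is irreducible at every point of $Q$.

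Condition (H5) is weaker than the irreducibility assumption of [22]. Define
$$
\hat k_i(t,p)=\int k_i(z,t)e^{-p\cdot z}dz,\qquad B(x,t,p)=D\operatorname{diag}(\hat k_i)-D_0,\qquad h(x,t,p)=s(B(x,t,p)),
$$
and $H(x,p)=\lambda_{B(\cdot,\cdot,p)+A}(x)$. For a continuous function $F(x,p)$, put
$$
\mathfrak c(F)=\inf_{u\in C^\infty(\bar\Omega)}\ \max_{x\in\bar\Omega}F(x,\nabla u(x)).
$$

**Theorem 1.4 (Small dispersal range: the general case).** *Assume* (H4) *and* (H5). *For every $m\ge0$,*
$$
\lim_{\sigma\to0^+}\sigma^m s(L_\sigma)=\Lambda_m:=
\begin{cases}
\mathfrak c(H), & m=0,\\[1mm]
\mathfrak c\bigl(\int_0^1h(\cdot,t,\cdot)\,dt\bigr), & 0<m<1,\\[1mm]
\inf\limits_{u\in C^\infty(Q)}\max\limits_Q\,\bigl[h(x,t,\nabla u)-\tau u_t\bigr], & m=1,\\[1mm]
\int_0^1\mathfrak c\bigl(h(\cdot,t,\cdot)\bigr)\,dt, & m>1.
\end{cases}
$$
*For all small $\sigma$, $s(L_\sigma)$ is an algebraically simple principal eigenvalue with an eigenfunction $\varphi\gg0$.*

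Call the kernels *centered* if $\int zk_i(z,t)\,dz=0$ for all $i,t$. Then $\hat k_i\ge1$ by Jensen's inequality, so $h$ and $H$ are smallest at $p=0$. Hence $\Lambda_0=\max_{\bar\Omega}\lambda_{D-D_0+A}$, and
$$
\Lambda_m=\max_{\bar\Omega}\int_0^1s(D-D_0)\,dt\quad(0<m<1),\qquad
\Lambda_m=\int_0^1\max_{\bar\Omega}s(D-D_0)\,dt\quad(m>1).
$$

In the following *conservative* case, $\Lambda_m=0$ for all $m>0$.

- **(C)** The kernels are centered, $D=\mathbf CD_0$ with a constant matrix $\mathbf C=(c_{ij})$, and there are vectors $v,v^*\gg0$ with $\mathbf Cv=v$ and $\mathbf C^Tv^*=v^*$.

This allows $\mathbf C=\mathrm{Id}$, as in [22], and any irreducible $\mathbf C$ with positive diagonal and $r(\mathbf C)=1$. The stochastic matrix $P_{ij}=c_{ij}v_j/v_i$ has the strictly positive invariant measure $\nu_i=v_i^*v_i$, so $\mathbf C$ is a direct sum of irreducible *blocks*. For blocks $I,J$, define
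$$
\xi_i=\frac{v_i/d_i}{\sum_{j\in I}\nu_j/d_j}\quad(i\in I),\qquad
\bar A_{IJ}=\sum_{i\in I,\,j\in J}v_i^*a_{ij}\xi_j,
$$
$$
\mathcal E_I(t)\rho=\frac12\sum_{j\in I}v_j^*d_j\,\Sigma_j(t):\nabla^2(\xi_j\rho),\qquad
\Sigma_j(t)=\int z\otimes z\,k_j(z,t)\,dz .
$$
Put $\mathcal E=\operatorname{diag}(\mathcal E_I)$ and $\bar L=-\tau\partial_t+\mathcal E+\bar A$. For $\mathbf C=\mathrm{Id}$ we take $v=v^*=\mathbf 1$, so that $\xi_i=1$ and $\bar A=A$.

**Theorem 1.5 (Small dispersal range: the conservative case).** *Assume* (H4), (H5) *and* (C).

(i) *Let $0<m<2$. If $\mathbf C\ne\mathrm{Id}$, assume that all $\partial_td_i$ are continuous and that, within each block, the ratios $d_i/d_j$ are $\beta$-Hölder in $x$, uniformly in $t$, for some $\beta\in(m/2,1]$. Then*
$$\lim_{\sigma\to0^+}s(L_\sigma)=\max_{\bar\Omega}\lambda_{\bar A}.$$

*For $m\ge2$, assume that $d_i,a_{ij},\Sigma_i\in C^{\beta,\beta/2}(Q)$ and $\xi_i\in C^{2+\beta,1+\beta/2}(Q)$ for some $\beta\in(0,1)$.*

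(ii) *If $m=2$, then $s(L_\sigma)$ converges to the periodic Dirichlet principal eigenvalue $\lambda^{\rm loc}$ of $\bar L$.*

(iii) *If $m>2$, and $\mu_I(t)$ is the principal eigenvalue of $\mathcal E_I(t)\phi=\mu\phi$, $\phi|_{\partial\Omega}=0$, then*
$$\lim_{\sigma\to0^+}\sigma^{m-2}s(L_\sigma)=\int_0^1\max_I\mu_I(t)\,dt .$$

**Proposition 1.6 (Optimality of the exponent).** *Let $0<\beta\le m/2<1$. There is an autonomous system satisfying the hypotheses of Theorem 1.5*(i) *with this $\beta$ in place of $\beta>m/2$, for which $\bar A=0$ and $s(L_\sigma)\ge c\sigma^{2\beta-m}$ for small $\sigma$.*

**Remark 1.7.** The regularity of $\Sigma_i$ provides classical eigenfunctions for the local problems, which are also used in [22]. We claim optimality only for the spatial exponent in (i). If $m>0$, $\Lambda_m=0$ and Theorem 1.5 does not apply, we obtain only $s(L_\sigma)=o(\sigma^{-m})$.

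## 2. Principal spectral theory

### 2.1. The period map

Let $V(t,t_0)$ and $M(t,t_0)$ be the positive evolution operators on $X$ of $\mathcal Lu=0$ and $\mathcal Nu=0$. Write $V=V(1,0)$ and $M=M(1,0)$. The operator $M$ is multiplication by $M(x)$, and $r(M)=e^{\lambda_*/\tau}$. We use three standard facts.

- **Floquet theory** (see also [22, Proposition 2.10]). A number $\lambda$ is in the spectrum of $\mathcal L$ if and only if $e^{\lambda/\tau}$ is in the spectrum of $V$. The map $\varphi\mapsto\varphi(\cdot,0)$ identifies the generalized eigenspaces, and $s(\mathcal L)=\tau\ln r(V)$.
- **The Krein–Rutman theorem** ([14], [11, Lemma 2.2]). If the spectral radius of a positive operator on $X$ exceeds its essential spectral radius, it is an isolated eigenvalue of finite multiplicity with a nonnegative eigenvector. If also some power is strongly positive, this eigenvalue is algebraically simple and the eigenvector is $\gg0$.
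- **Comparison.** Let $\varphi,\varphi_t$ be continuous. If $(\mathcal L\varphi^+)_i\ge0$ wherever $\varphi_i>0$, then $\varphi^+(\cdot,t)\le V(t,t_0)\varphi^+(\cdot,t_0)$. Indeed, cooperativity gives $\mathcal L\varphi^+\ge0$ for each $x$ and almost every $t$.

**Lemma 2.1.** (i) *$s(\mathcal L)=\inf\{\lambda:\mathcal L\varphi\le\lambda\varphi\text{ for some }\varphi\gg0\text{ in }\mathcal X_1\}$.*

(ii) *If $\varphi\in\mathcal X_1$, $\varphi^+\ne0$, and $(\mathcal L\varphi^+)_i\ge\lambda\varphi_i$ wherever $\varphi_i>0$, then $s(\mathcal L)\ge\lambda$.*

*Proof.* A function as in (i) satisfies $V\varphi(\cdot,0)\le e^{\lambda/\tau}\varphi(\cdot,0)$, so $s(\mathcal L)\le\lambda$. Conversely, for $\lambda>s(\mathcal L)$ take
$$
\varphi=(\lambda-\mathcal L)^{-1}\mathbf 1=\frac1\tau\int_{-\infty}^te^{-\lambda(t-t')/\tau}V(t,t')\mathbf 1\,dt'\gg0 .
$$
In (ii), comparison gives $\varphi^+(\cdot,0)\ne0$ and $V\varphi^+(\cdot,0)\ge e^{\lambda/\tau}\varphi^+(\cdot,0)$. Gelfand's formula completes the proof. ∎

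The existence results rest on two-sided bounds by the rank-one operator $Eu=\bigl(\sum_j\int_\Omega u_j\bigr)\mathbf 1$.

**Lemma 2.2.** *We have $V=M+S$, where $S$ is compact and $0\le S\le CE$. If $D$ is replaced by $\varepsilon D$ with $0<\varepsilon\le1$, then $S\le C\varepsilon E$, with $C$ independent of $\varepsilon$. If there is only one class, then*
$$
V^n\ge M^n+cE\qquad\text{for } n=3l. \tag{2.1}
$$

*Proof.* Duhamel's formula reads
$$
V(t,t_0)=M(t,t_0)+\frac1\tau\int_{t_0}^tV(t,t')D(t')\mathcal P(t')M(t',t_0)\,dt'. \tag{2.2}
$$
The integrand is compact and norm continuous, and $0\le D\mathcal P\le CE$. This proves the first two assertions.

For $0\le t-t_0\le1$ we have $M(t,t_0)\ge c\,\mathrm{Id}$. Also $d_{ii}k_i\ge c$ when $|x-y|$ is sufficiently small. Since $\Omega$ is connected, a sufficiently high term in the iteration of (2.2) has diagonal kernels bounded below on $\bar\Omega\times\bar\Omega$. Thus $(Su)_i\ge c\int_\Omega u_i$ for $u\ge0$.

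Let $e_j$ be the constant $j$-th unit vector. Then
$$
(Ve_j)_i\not\equiv0\qquad\text{if } i=j \text{ or } j\to i. \tag{2.3}
$$
This follows from the term $M$ if $i=j$ or $a_{ij}\not\equiv0$, and from $S$ if $d_{ij}\not\equiv0$. For such pairs, $(SVSu)_i\ge c\int_\Omega u_j$. If there is one class, following paths gives $(SVS)^l\ge cE$. Finally,
$$V^{3l}\ge M^{3l}+SV^{3l-1}\ge M^{3l}+(SVS)^l .\qquad∎$$

After ordering the classes suitably, $V$ and $M$ are block triangular. Their diagonal blocks $V_I$ and $M_I$ are the period maps of $\mathcal L_I$ and $\mathcal N_I$, and $r(V)=\max_Ir(V_I)$.

Lemma 2.2 gives $r(V)\ge r(M)\ge r_{\rm ess}(V)$. Hence $s(\mathcal L)\ge\lambda_*$, and (b) implies (a) in Theorem 1.1.

### 2.2. The existence of the principal eigenvalue

**Lemma 2.3.** *If* (1.1) *holds, then $s(\mathcal L)>\lambda_*$. Otherwise $s(\varepsilon\mathcal M+\mathcal N)=\lambda_*$ for all small $\varepsilon>0$.*

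*Proof.* Subtracting $\lambda_*\mathrm{Id}$ from $A$, we may assume $\lambda_*=0$. The diagonal blocks of $G$ are then $\sum_qM_I^q$.

Suppose (1.1) holds in the class $I$, and take $n,c$ from (2.1) for $\mathcal L_I$. Since $M_I^{nq+j}\mathbf 1\le CM_I^{nq}\mathbf 1$ for $0\le j<n$, the function $\sum_qM_I^{nq}\mathbf 1$ is not integrable. By monotone convergence, there is $\mu>1$ such that
$$u=\sum_{q\ge0}\mu^{-q-1}M_I^{nq}\mathbf 1\quad\text{satisfies}\quad cEu\ge\mathbf 1 .$$
Then $V_I^nu\ge M_I^nu+\mathbf 1=\mu u$, so $r(V)>1$.

Suppose (1.1) fails. For each class and each $\mu>1$, the function $u=(\mu-M_I)^{-1}\mathbf 1\gg0$ satisfies $Eu\le C\mathbf 1$, with $C$ independent of $\mu$. The period map of $\varepsilon\mathcal M_I+\mathcal N_I$ therefore satisfies
$$V_Iu\le M_Iu+C\varepsilon\mathbf 1\le\mu u$$
for small $\varepsilon$, uniformly in $\mu$. Letting $\mu\downarrow1$ gives $r(V_I)\le1$. ∎

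We also need a trace bound, adapted from the autonomous argument of [21, Proposition 2.1]. The eigenvalues $\mu_k$ of $e^{-\lambda_*/\tau}M(x)$ lie in the closed unit disk, so $\operatorname{Re}(1-z\mu_k)^{-1}>0$ for $0<z<1$. Keeping only the Perron root and letting $z\uparrow1$ gives
$$
\operatorname{tr}G(x)\ge\frac1{1-e^{(\lambda_A(x)-\lambda_*)/\tau}}\ge\frac{\tau}{\lambda_*-\lambda_A(x)}. \tag{2.4}
$$

*Proof of Theorem 1.1.* **Step 1. The equivalences.** Under (b) there is an eigenfunction $\varphi\ge0$, and (c) holds with $\alpha=s(\mathcal L)$ and $\phi=\mathcal M\varphi$. Under (c), the nonzero function $\psi=(\alpha-\mathcal N)^{-1}\phi\ge0$ satisfies $\mathcal L\psi\ge\alpha\psi$. This gives (b) by Lemma 2.1.

Suppose $s(\mathcal L)=\lambda_*$. By (2.4) and Lemma 2.3, $\lambda_A$ is not constant. Fix $x_0\in\bar\Omega$ and a Perron vector $e$ of $M(x_0)$. Let $u_n=f_ne$, where $f_n\ge0$ has maximum $1$ and support shrinking to $x_0$. Since $0\le Su_n\le CEu_n\to0$, we have $(V-e^{\lambda_A(x_0)/\tau})u_n\to0$. The spectrum of $\mathcal L$ thus contains the nondegenerate interval $\lambda_A(\bar\Omega)$. Hence $s(\mathcal L)$ is not isolated and (a) fails.

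If there is one class and $Vu=\mu u$ with $0\ne u\ge0$, then (2.1) gives $u\gg0$ and $M^nu\le(\mu^n-c')u$ for some $c'>0$. Thus $\mu>r(M)$, which proves the last assertion of the theorem.

**Step 2. Multiplicity and positivity.** We follow the classical argument for reducible matrices (see [17]). Assume (b) and put $\varrho=r(V)$.

For a dominant class, $\varrho>r(M_I)$. By (2.1), $\varrho$ is an algebraically simple eigenvalue of $V_I$ with an eigenvector $\gg0$. For the other classes, $r(V_I)<\varrho$. The Riesz projection of $V$ at $\varrho$ is block triangular, with the Riesz projections of the $V_I$ on the diagonal. Its rank equals its trace, which is the number of dominant classes.

The equation $Vu=\varrho u$ reads
$$(\varrho-V_I)u_I=f_I:=\sum_{J\ne I}V_{IJ}u_J .$$
Suppose $u\gg0$. If $I$ is initial, then $f_I=0$, so $I$ is dominant. Otherwise $0\ne f_I\ge0$ by (2.3). Then $(\varrho-V_I)V_I^nu_I=V_I^nf_I\gg0$, so $r(V_I)<\varrho$.

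Conversely, suppose the dominant and initial classes coincide. Choose eigenvectors $u_I\gg0$ on these classes. On the others, set successively $u_I=(\varrho-V_I)^{-1}f_I$, which is $\gg0$ by (2.1), (2.3) and the Neumann series. Then $e^{-s(\mathcal L)t/\tau}V(t,0)u\gg0$ is a principal eigenfunction. ∎

*Proof of Theorem 1.2.* By Theorem 1.1, the set in question is $\{\varepsilon>0:s(\varepsilon\mathcal M+\mathcal N)>\lambda_*\}$. It is upward closed by comparison. It is open because isolated eigenvalues of the period map persist under small perturbations. It is nonempty because $(\varepsilon\mathcal M+\mathcal N)\mathbf 1\ge(c\varepsilon-C)\mathbf 1$. It therefore equals $(\varepsilon_*,\infty)$. Since (1.1) does not depend on $\varepsilon$, Lemma 2.3 finishes the proof. ∎

## 3. Asymptotic behavior of the principal spectrum point

Choose $r_0>0$ such that $k_i(z,t)\ge c$ for $|z|\le r_0$. Then
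$$
\hat k_i(t,p)\ge ce^{r_0|p|/2},\qquad ce^{r_0|p|/2}-C\le h(x,t,p)\le Ce^{R|p|}. \tag{3.1}
$$
The function $h$ is continuous. It is convex in $p$ by Kingman's theorem [9], applied to $B+C\,\mathrm{Id}$: a nonnegative matrix whose entries are log-convex or zero has log-convex spectral radius.

Fix a smooth probability density $\zeta$ supported in $\{|z|<r_0\}$, and write $\tilde f(x)=\int\zeta(z)f(x-\sigma z)\,dz$. Since $\int\nabla\zeta=0$, we have the following estimate, of the kind used in [4]:
$$
|\tilde f-f|(x)+\sigma|\nabla\tilde f|(x)\le C\int_{|z|\le r_0}|f(x-\sigma z)-f(x)|\,dz. \tag{3.2}
$$

### 3.1. Small dispersal range: the general case

For $m>0$, let $\mathcal U_m$ be the linear space of the following pairs $(\alpha,q)$, where $u,g$ are smooth and periodic:
$$
(\alpha,q)=\begin{cases}
(g_t(x,t),\ \nabla u(x)), & 0<m<1,\\
(\tau u_t(x,t),\ \nabla u(x,t)), & m=1,\\
(g'(t),\ \nabla u(x,t)), & m>1.
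\end{cases}
$$
We suppress $(x,t)$ in $h(x,t,q(x,t))$ and similar expressions.

**Lemma 3.1.** *For $m>0$, $\Lambda_m=\inf_{\mathcal U_m}\max_Q\,[h(q)-\alpha]$.*

*Proof.* For $m=1$ this is the definition. For $m<1$, the functions $g_t$ are uniformly dense among continuous functions with zero time average at each $x$.

Let $m>1$ and put $\mathfrak c(t)=\mathfrak c(h(\cdot,t,\cdot))$. This function is bounded and upper semicontinuous. If $h(q)-g'\le\Lambda$, then $\int_0^1\mathfrak c\le\Lambda$.

Conversely, let $f>\mathfrak c$ be smooth and periodic. Near each time there is a time-independent $u$ with $h(x,t,\nabla u)<f(t)$. A partition of unity in $t$ and convexity give $u\in C^\infty(Q)$ with the same inequality everywhere. Take $g'=f-\int_0^1f$, and let $\int_0^1 f$ decrease to $\int_0^1\mathfrak c$. ∎

The next lemma lets us pass to the limit in the Hamiltonian without a uniform gradient bound.

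**Lemma 3.2.** *Let $h_n$ be continuous, with $h_n\to h$ locally uniformly on $Q\times\mathbb R^N$ and $h_n\ge c_0e^{r_1|p|}-C_0$ for fixed $c_0,C_0,r_1>0$. If $(\alpha_n,q_n)\in\mathcal U_m$ satisfy $h_n(q_n)-\alpha_n\le\Lambda$, then $\Lambda_m\le\Lambda$.*

*Proof.* Fix $\eta>0$, $\kappa>\max\{1,R/r_1\}$ and an integer $n$. We select $n$ members of the sequence, relabelled $1,\dots,n$.

Suppose those with labels $i<j$ have been selected, and put $S_j=\sum_{i<j}\|h(q_i)-h_i(q_i)\|_\infty$. By (3.1), there is $K_j$ such that
$$\kappa h(p/\kappa)+S_j\le c_0e^{r_1|p|}-C_0\qquad\text{for }|p|>K_j .$$
Select the $j$-th member so that $h\le h_j+\eta$ for $|p|\le K_j$. Finally set
$$(\alpha,q)=\frac1{n+\kappa-1}\sum_{j=1}^n(\alpha_j,q_j)\in\mathcal U_m .$$

Fix a point of $Q$. If $|q_j|\le K_j$ there for every $j$, convexity gives
$$(n+\kappa-1)h(q)\le\sum_ih(q_i)+(\kappa-1)h(0)\le\sum_ih_i(q_i)+n\eta+C\kappa .$$
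Otherwise let $j$ be the largest index with $|q_j|>K_j$. Convexity and the choice of $K_j$ give
$$(n+\kappa-1)h(q)\le\sum_{i\ne j}h(q_i)+\kappa h(q_j/\kappa)\le\sum_ih_i(q_i)+n\eta .$$
In both cases,
$$h(q)-\alpha\le\frac{n(\Lambda+\eta)+C\kappa}{n+\kappa-1}.$$
Apply Lemma 3.1, and let $n\to\infty$ and then $\eta\to0$. ∎

*Proof of Theorem 1.4.* **Step 1. The upper bound.** Let $m>0$ and $\eta>0$. Take $(\alpha,q)\in\mathcal U_m$ generated by $u,g$, with $g=0$ if $m=1$. Smoothing $(h(q)+\eta-B(q))^{-1}\mathbf 1$ gives a smooth $\phi\gg0$ with $B(q)\phi\le(h(q)+\eta)\phi$. Set
$$\varphi=\exp\Bigl(\frac u\sigma+\frac g{\tau\sigma^m}\Bigr)\phi .$$
In each of the three cases, uniformly for $|z|\le R$,
$$\frac{\varphi_j(x-\sigma z,t)}{\varphi_j(x,t)}\to e^{-z\cdot q},\qquad \tau\sigma^m\partial_t\ln\varphi_j\to\alpha .$$
Hence $\sigma^mL_\sigma\varphi\le(h(q)-\alpha+\eta+o(1))\varphi$. Lemmas 2.1 and 3.1 give $\limsup\sigma^ms(L_\sigma)\le\Lambda_m$.

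For $m=0$, take a smooth $u(x)$ and $\lambda>\max H(x,\nabla u)$. The periodic equation
$$-\tau\phi_t+(B(\nabla u)+A)\phi=\lambda\phi-\mathbf 1$$
has a solution $\phi\gg0$ in $\mathcal X_1$. The test function $e^{u/\sigma}\phi$ gives the same conclusion.

**Step 2. Estimates for supersolutions.** Fix a real $\Lambda>\liminf\sigma^ms(L_\sigma)$. Along a sequence $\sigma\to0$, there are $\varphi\gg0$ with $\sigma^mL_\sigma\varphi\le\Lambda\varphi$. Put $w_i=\ln\varphi_i$. For $\operatorname{dist}(x,\partial\Omega)>R\sigma$,
$$
\sum_jd_{ij}\int k_j(z,t)e^{w_j(x-\sigma z,t)-w_i(x,t)}dz+\sigma^m\sum_ja_{ij}e^{w_j-w_i}-d_i\le\Lambda+\tau\sigma^m\partial_tw_i. \tag{3.3}
$$
In particular $\partial_tw_i\ge-C\sigma^{-m}$. Periodicity gives
$$
\operatorname{osc}_tw_i(x,\cdot)\le C\sigma^{-m}. \tag{3.4}
$$

Integrate (3.3) in $t$. Each integral term, and each term containing $a_{ij}$ with $j\ne i$, has bounded time integral. Below, $L^1$ norms are taken on arbitrary compact subsets of $\Omega\times\mathbb T$.

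The integral term with $j=i$ controls the positive part of $w_i(x-\sigma z,t)-w_i(x,t)$. Exchanging the two points controls its negative part. Together with (3.2), this gives
$$
\int_{|z|\le r_0}\|w_i(\cdot-\sigma z,\cdot)-w_i\|_{L^1}dz+\|\tilde w_i-w_i\|_{L^1}+\sigma\|\nabla\tilde w_i\|_{L^1}\le C. \tag{3.5}
$$

Near a point where $d_{ij}>0$, (3.3) and (3.5) bound the integral of $(w_j-w_i)^+$ by $C$. Near a point where $a_{ij}>0$, the inequality $y^+\le m|\ln\sigma|+\sigma^me^y$ bounds it by $C|\ln\sigma|$. By (H5), at every point such pairs connect all indices in both directions. A finite covering yields
$$
\|w_i-w_j\|_{L^1}\le C|\ln\sigma|\qquad\text{for all } i,j. \tag{3.6}
$$

**Step 3. Averaging the logarithms.** Fix a small $\delta>0$. Let $W_i$ be the convolution of $w_i$ with a smooth probability density supported in the space-time ball of radius $\delta$. Put $U=\sigma W_1$. We work near $\{\operatorname{dist}(x,\partial\Omega)\ge2\delta\}$ and let $\sigma\to0$ with $\delta$ fixed. By (3.4)–(3.6):

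- $\nabla U$ and each of its space-time derivatives are bounded;
- $W_i-W_1$ and each of its derivatives are $O(|\ln\sigma|)$;
- $\nabla U(x,t)-\nabla U(x,0)=O(\sigma^{1-m})$.

Consequently $W_j(x-\sigma z,t)-W_j(x,t)=-z\cdot\nabla U+o(1)$ uniformly.

Define $B_\delta$ and $A_\delta$ by replacing each of $d_{ij}(x,t)k_j(z,t)$, $-d_i$ and $a_{ij}$ by its minimum over the closed $\delta$-ball about $(x,t)$. Average (3.3) and apply Jensen's inequality to each exponential. With $Y_i=e^{W_i}$, we obtain
$$
(T_\sigma Y)_i\le(\Lambda+\tau\sigma^m\partial_tW_i)Y_i,\qquad
T_\sigma=B_\delta(x,t,\nabla U)+\sigma^mA_\delta+o(1), \tag{3.7}
$$
where the matrix $T_\sigma$ is cooperative.

Choose smooth maps $\Psi_\delta:\bar\Omega\to\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge2\delta\}$ that converge to the identity in $C^1$ as $\delta\to0$. They are obtained by moving along a smooth extension of the inward normal. Set
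$$u(x,t)=U(\Psi_\delta(x),t),\qquad
B^\delta(x,t,p)=B_\delta\bigl(\Psi_\delta(x),t,\Psi_\delta'(x)^{-T}p\bigr).$$
Then $B^\delta\to B$ locally uniformly as $\delta\to0$. Its diagonal entries are at least $ce^{r_0|p|/4}-C$, uniformly for small $\delta$.

**Step 4. The lower bound.** Let $m>0$. Since $\sigma^m\partial_t(W_i-W_1)\to0$, (3.7) and the matrix Collatz–Wielandt inequality give
$$s\bigl(B^\delta(x,t,\nabla u)\bigr)\le\Lambda+\tau\sigma^{m-1}u_t+o(1)\qquad\text{on }Q .$$
If $m<1$, we can replace $\nabla u(x,t)$ by $\nabla u(x,0)$ with error $o(1)$. If $m>1$, we can replace $u_t(x,t)$ by $u_t(x_0,t)$ for a fixed $x_0$, because $\nabla u_t$ is bounded.

In every case, a sufficiently small $\sigma$ produces $(\alpha_\delta,q_\delta)\in\mathcal U_m$ with $s(B^\delta(q_\delta))-\alpha_\delta\le\Lambda+\delta$. Lemma 3.2, applied to $s(B^\delta)-\delta$, gives $\Lambda_m\le\Lambda$.

Let $m=0$. By (3.7), $Y(x,\cdot)$ is a positive periodic supersolution, so $\lambda_{T_\sigma}\le\Lambda$. Replace $\nabla u(x,t)$ by $\nabla u(x,0)$ as above. For small $\sigma$, we obtain a smooth $u_\delta(x)$ such that the matrix function
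$$T^\delta(x,t)=B^\delta(x,t,\nabla u_\delta(x))+A_\delta(\Psi_\delta(x),t)$$
satisfies $\lambda_{T^\delta}\le\Lambda+\delta$. Since $\lambda_{T^\delta}$ is at least the time average of any diagonal entry, $\nabla u_\delta$ is bounded independently of $\delta$. Continuous dependence of the period map then gives $H(x,\nabla u_\delta)\le\Lambda+o(1)$ as $\delta\to0$. Thus $\Lambda_0\le\Lambda$, and the limit is proved.

**Step 5. Existence of the principal eigenvalue.** By (3.1), $B\ge c\,\mathrm{Id}-D_0$. For $m=0$, this gives $\Lambda_0\ge c+\max\lambda_{A-D_0}$.

For $m>0$, put $d_*=\min_x\int_0^1\min_id_i(x,t)\,dt$. Every $\alpha$ in Lemma 3.1 has zero time average, so $\Lambda_m\ge c-d_*$. On the other hand,
$$\sigma^m\max_{\bar\Omega}\lambda_{A-\sigma^{-m}D_0}\le-d_*+C\sigma^m .$$
In both cases, condition (b) of Theorem 1.1 holds for $L_\sigma$ when $\sigma$ is small. By (H5) there is only one class, which finishes the proof. ∎

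### 3.2. Small dispersal range: the conservative case

Assume the hypotheses of Theorem 1.5. Put $g_i=\ln\xi_i$, and extend $g_i$ boundedly to $\mathbb R^N\times\mathbb T$ with the same spatial regularity. Let $b_{ij}=a_{ij}\xi_j/\xi_i-\tau\delta_{ij}\partial_tg_i$. For $\theta\in\mathbb R$, define
$$
(L^\theta_\sigma\psi)_i=-\tau\partial_t\psi_i+\frac{d_i}{\sigma^m}\Bigl(\sum_jP_{ij}\int_\Omega k_{j,\sigma}(x-y,t)e^{\theta(g_j(y,t)-g_j(x,t))}\psi_j(y,t)\,dy-\psi_i\Bigr)+(b\psi)_i .
$$
Section 2 applies to these operators. The substitution $\varphi_i=\xi_i\psi_i$ shows that $s(L_\sigma)=s(L_\sigma^1)$. Let $\tilde L^\theta_\sigma$ be the same expression with the integral over $\mathbb R^N$.

We identify a vector indexed by the blocks with the vector in $\mathbb R^l$ that is constant on each block. The next lemma is a perturbed test function construction in the sense of Evans [7].

**Lemma 3.3.** *Let $\rho=(\rho_I)$ be $C^2$ in $x$ near $\bar\Omega$ and $C^1$ in $t$, either periodic or defined on a compact time interval. Given $\eta>0$, there is a smooth $\chi$, periodic if $\rho$ is, such that $\rho^\sigma=\rho+\sigma^{\min\{m,2\}}\chi$ satisfies on $\bar\Omega$, for small $\sigma$,*
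$$
\begin{aligned}
|\tilde L^0_\sigma\rho^\sigma-(-\tau\rho_t+\bar A\rho)|&\le\eta&&(0<m<2),\\
|\tilde L^1_\sigma\rho^\sigma-\bar L\rho|&\le\eta&&(m=2),\\
|\sigma^{m-2}\tilde L^1_\sigma\rho^\sigma-\mathcal E\rho|&\le\eta&&(m>2).
\end{aligned}
$$
*If $m>2$, we may take $\chi=0$ on every block where $\rho_I\equiv0$.*

*Proof.* Since the kernels are centered, Taylor's formula shows that the first term in each line equals $f+D_0(P-\mathrm{Id})\chi+o(1)$. Here $f$ is respectively
$$-\tau\rho_t+b\rho,\qquad-\tau\rho_t+b\rho+f^{(2)},\qquad f^{(2)},
\qquad\text{with } f^{(2)}_i=d_i\sum_j\frac{P_{ij}}{2\xi_j}\Sigma_j:\nabla^2(\xi_j\rho_j).$$

Put $\langle f\rangle_I=\sum_{i\in I}v_i^*\xi_if_i$. On each block, the weights $v_i^*\xi_i$ sum to $1$, and $v_i^*\xi_id_i$ is proportional to $\nu_i$. It follows that $\langle b\rho\rangle=\bar A\rho$ and $\langle f^{(2)}\rangle=\mathcal E\rho$.

It also follows that $D_0^{-1}(\langle f\rangle-f)$ is orthogonal to $\nu$ on each block. It therefore lies in the range of the constant matrix $P-\mathrm{Id}$. Solve $D_0(P-\mathrm{Id})\chi=\langle f\rangle-f$ block by block with a fixed right inverse, and approximate the continuous solution uniformly by a smooth one. ∎

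The boundary is handled by two observations, valid for small $\sigma$:

- If $\rho\gg0$ on $\bar\Omega$, then $L^\theta_\sigma\rho^\sigma\le\tilde L^\theta_\sigma\rho^\sigma$.
- If $\rho^\sigma\le0$ in a fixed neighborhood of $\partial\Omega$, then $(L^\theta_\sigma(\rho^\sigma)^+)_i\ge(\tilde L^\theta_\sigma\rho^\sigma)_i$ wherever $\rho_i^\sigma>0$.

*Proof of Theorem 1.5*(i). Put $\bar\lambda=\max_{\bar\Omega}\lambda_{\bar A}$.

**Step 1. We show that $s(L^0_\sigma)\to\bar\lambda$.** For $\lambda>\bar\lambda$, smoothing $(\lambda+\tau\partial_t-\bar A)^{-1}\mathbf 1$ gives $\rho\gg0$ with $-\tau\rho_t+\bar A\rho\ll\lambda\rho$. Lemmas 3.3 and 2.1 give $s(L_\sigma^0)\le\lambda$ for small $\sigma$.

For $\lambda<\bar\lambda$, choose $x_0\in\Omega$ with $\lambda_{\bar A}(x_0)>\lambda$. By (H5), $\bar A$ is irreducible, so its Floquet eigenfunction $\rho(t)$ at $x_0$ is $\gg0$. On a small ball $\{|x-x_0|\le r\}\subset\Omega$ we have $-\tau\rho'+\bar A\rho\gg\lambda\rho$.

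Let $f=r^2-|x-x_0|^2$ and $\Phi=(f^+)^2$. We claim that
$$
\int k_j(z,t)\Phi(x-\sigma z)\,dz\ge(1-C\sigma^2)\Phi(x). \tag{3.8}
$$
Assume $f(x)>0$, and put $\Delta=f(x-\sigma z)-f(x)$. Then
$$\Phi(x-\sigma z)\ge f^2+2f\Delta+(\Delta^+)^2,\qquad\int k_j\Delta\,dz\ge-R^2\sigma^2 .$$
If $|x-x_0|\le r/2$, then $f\le Cf^2$ and (3.8) follows. Otherwise $\int k_j(\Delta^+)^2dz\ge c\sigma^2$, and we use $2R^2f\le c+Cf^2$. This proves the claim.

Since $\rho^\sigma(x-\sigma z,t)-\rho^\sigma(x,t)=O(\sigma^{m+1})$, (3.8) and Lemma 3.3 give
$$L^0_\sigma(\Phi\rho^\sigma)\ge\Phi\bigl(\tilde L^0_\sigma\rho^\sigma-C(\sigma^{2-m}+\sigma)\mathbf 1\bigr)\ge\lambda\Phi\rho^\sigma .$$
Thus $s(L_\sigma^0)\ge\lambda$ for small $\sigma$. If $\mathbf C=\mathrm{Id}$, then $L^0_\sigma=L_\sigma^1$ and the proof is complete.

**Step 2. We find $K$, independent of $\theta$, such that**
$$
s(L^\theta_\sigma)\le K+C_\theta\sigma^{2\beta-m}\qquad(0<\sigma\le1). \tag{3.9}
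$$
If $L^\theta_\sigma$ has no principal eigenvalue, Theorem 1.1 gives $s(L_\sigma^\theta)\le\max\lambda_b$. Otherwise take a principal eigenfunction $\psi$ and extend it by zero.

We suppress $t$ and write $\|\cdot\|$ for the $L^2(\mathbb R^N)$ norm. The matrix $F_{ij}=\nu_iP_{ij}$ has row and column sums $\nu$. Define
$$
\mathcal D=\sum_{i,j}F_{ij}\iint k_{j,\sigma}(x-y)\bigl(\psi_j(y)-\psi_i(x)\bigr)^2dx\,dy,
$$
$$
\mathcal T=\sum_{i,j}F_{ij}\iint k_{j,\sigma}(x-y)\bigl(e^{\theta(g_j(y)-g_j(x))}-1\bigr)\psi_j(y)\psi_i(x)\,dx\,dy .
$$
Multiply the $i$-th equation by $\nu_i\psi_i/d_i$, sum, and integrate over $Q$. Integration by parts in $t$ gives
$$
s(L_\sigma^\theta)\int_Q\sum_i\frac{\nu_i\psi_i^2}{d_i}\le C\int_0^1\|\psi\|^2dt+\sigma^{-m}\int_0^1\bigl(\mathcal T-\tfrac12\mathcal D\bigr)dt, \tag{3.10}
$$
with $C$ independent of $\theta$ and $\sigma$.

In $\mathcal T$, expand the exponential and replace $\psi_i(x)$ by $\psi_j(y)$. The Cauchy–Schwarz inequality gives
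$$
\mathcal T\le|\theta|\sum_j\nu_j\Bigl|\int\gamma_j\psi_j^2\Bigr|+C_\theta\bigl(\sigma^{2\beta}\|\psi\|^2+\sigma^\beta\|\psi\|\mathcal D^{1/2}\bigr),
$$
where $\gamma_j(y)=\int k_j(z)(g_j(y+\sigma z)-g_j(y))\,dz$. In distributions,
$$
\gamma_j=\sigma\operatorname{div}\Gamma_j,\qquad\Gamma_j(y)=\int_0^1\!\!\int z\,k_j(z)\,g_j(y+r\sigma z)\,dz\,dr .
$$
Hölder continuity and centering give $|\gamma_j|+|\Gamma_j|\le C\sigma^\beta$.

Since $F_{jj}>0$, (3.2) gives $\|\psi_j-\tilde\psi_j\|+\sigma\|\nabla\tilde\psi_j\|\le C\mathcal D^{1/2}$. Therefore
$$
\Bigl|\int\gamma_j\psi_j^2\Bigr|\le\Bigl|\int\gamma_j(\psi_j^2-\tilde\psi_j^2)\Bigr|+2\sigma\Bigl|\int\tilde\psi_j\,\Gamma_j\cdot\nabla\tilde\psi_j\Bigr|\le C\sigma^\beta\|\psi\|\mathcal D^{1/2}.
$$
By Young's inequality, $\mathcal T-\frac12\mathcal D\le C_\theta\sigma^{2\beta}\|\psi\|^2$. Now (3.10) gives (3.9).

**Step 3. Convexity in $\theta$.** The quotient $(L^\theta_\sigma\psi)_i/\psi_i$ is jointly convex in $(\theta,\ln\psi_1,\dots,\ln\psi_l)$. By Lemma 2.1(i), $f_\sigma(\theta)=s(L_\sigma^\theta)$ is convex. For $\Theta\ge1$,
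$$
\frac{f_\sigma(0)-f_\sigma(-\Theta)}\Theta\le f_\sigma(1)-f_\sigma(0)\le\frac{f_\sigma(\Theta)-f_\sigma(0)}\Theta .
$$
Since $2\beta>m$, Steps 1 and 2 give $\limsup_{\sigma\to0}|f_\sigma(1)-\bar\lambda|\le(K-\bar\lambda)/\Theta$. Let $\Theta\to\infty$. ∎

For $m\ge2$ we use a smooth function $\omega$ on $\bar\Omega$ equal to $1-K_0\operatorname{dist}(x,\partial\Omega)^2$ near the boundary. Each $\mathcal E_I$ is uniformly elliptic. By taking $K_0$ large, we can therefore make $\mathcal E_I\omega$ as negative as we wish on $\partial\Omega$, where $\omega=1$.

*Proof of Theorem 1.5*(ii). The operator $\bar L$ has Hölder coefficients and irreducible cooperative coupling. It has a periodic principal eigenfunction $\phi\in C^{2,1}(Q)$, positive in $\Omega$ and zero on $\partial\Omega$ (see [1]).

Fix $\lambda\ne\lambda^{\rm loc}$, and choose $K_0$ so that $(\bar L-\lambda)(\omega\mathbf 1)\ll0$ near $\partial\Omega$. Let $\delta>0$ be small.

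If $\lambda>\lambda^{\rm loc}$, then $\rho=\phi+\delta\omega\mathbf 1$ satisfies $\rho\gg0$ and $\bar L\rho\ll\lambda\rho$ on $Q$.

If $\lambda<\lambda^{\rm loc}$, then $\rho=\phi-\delta\omega\mathbf 1$ satisfies $\bar L\rho\gg\lambda\rho$ on $Q$, $\rho\ll0$ on $\partial\Omega$, and $\rho^+\ne0$.

These strict inequalities survive smooth approximation. Lemma 3.3, the boundary observations and Lemma 2.1 give, for small $\sigma$, $s(L_\sigma)\le\lambda$ in the first case and $s(L_\sigma)\ge\lambda$ in the second. ∎

*Proof of Theorem 1.5*(iii). Normalize the positive eigenfunctions $\phi_I(\cdot,t)$ of $\mathcal E_I(t)$ to have maximum $1$. By Schauder estimates and uniqueness, $t\mapsto(\mu_I(t),\phi_I(\cdot,t))$ is continuous into $\mathbb R\times C^2(\bar\Omega)$.

Put $\mu=\max_I\mu_I$ and $\bar\mu=\int_0^1\mu$, and fix $\eta>0$. As in (ii), we can choose $K_0$ and $\delta_0$ so that, on $Q$ and for $0<\delta\le\delta_0$, we have $\phi_I+\delta\omega>0$ and
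$$
(\mathcal E_I-\mu_I-\eta)(\phi_I+\delta\omega)<0<(\mathcal E_I-\mu_I+\eta)(\phi_I-\delta\omega). \tag{3.11}
$$

**Step 1. The upper bound.** Smoothing $(\phi_I+\delta_0\omega)_I$ gives a periodic $\rho\gg0$ with $\mathcal E\rho\ll(\mu+\eta)\rho$. By Lemma 3.3, the periodic function
$$\psi=\exp\Bigl(\frac{\sigma^{2-m}}\tau\int_0^t(\mu-\bar\mu)\Bigr)\rho^\sigma$$
satisfies $\sigma^{m-2}L_\sigma^1\psi\le(\bar\mu+\eta)\psi$ for small $\sigma$. Lemma 2.1 gives the upper bound.

**Step 2. Growth in one block.** Choose $0=t_0<\dots<t_n=1$ and blocks $I_k$ such that $\mu_{I_k}\ge\mu-\eta$ on $[t_{k-1},t_k]$. Choose a nonempty open set $\Omega'\Subset\Omega$ such that every $\phi_I-\delta_0\omega$ is negative on $(\bar\Omega\setminus\Omega')\times\mathbb T$.

On $[t_{k-1},t_k]$, consider $\phi_{I_k}-\delta(t)\omega$, where $\delta(t)$ decreases continuously from $\delta_0$ to a sufficiently small positive number. Smoothing gives a function $\rho$ such that:

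- $\mathcal E_{I_k}\rho>(\mu_{I_k}-\eta)\rho$, and $\rho<0$ on $\partial\Omega$;
- $\rho(\cdot,t_{k-1})<0$ on $\bar\Omega\setminus\Omega'$;
- $\rho(\cdot,t_k)>0$ on $\overline{\Omega'}$.

Place $\rho$ in the block $I_k$ and put zero in the other blocks. Let
$$\Pi_k(t)=\exp\Bigl(\frac{\sigma^{2-m}}\tau\int_{t_{k-1}}^t(\mu-2\eta)\Bigr).$$
Where $\rho_i^\sigma>0$ we have $\rho\ge-C\sigma^2$. Hence Lemma 3.3 and the second boundary observation show that $\Pi_k(\rho^\sigma)^+$ is a subsolution for $L_\sigma^1$ when $\sigma$ is small.

Suppose $u\ge0$ solves $L_\sigma u=0$ and $u(\cdot,t_{k-1})\ge a\mathbf 1$ on $\Omega'$, with $a>0$. Comparison gives
$$u_j\ge ca\,\Pi_k(t_k)\qquad(j\in I_k) \tag{3.12}$$
on a fixed neighborhood of $\overline{\Omega'}$, for $t_k-l\sigma^m\le t\le t_k$.

**Step 3. Transfer between blocks.** By (H5) and compactness, there is $c_1>0$ such that, at each point of $Q$, the edges with $d_{ij}+a_{ij}\ge2c_1$ form a strongly connected graph. Fix $x_0\in\Omega'$ and use this graph at $(x_0,t_k)$. For $1\le q\le l$, set
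$$Z_q=\{|x-x_0|\le qR\sigma\}\times[t_k-q\sigma^m,t_k].$$
For small $\sigma$, each of these edges $j\to i$ satisfies $d_{ij}+a_{ij}\ge c_1$ on $Z_l$. Moreover,
$$\tau\partial_tu_i\ge-C\sigma^{-m}u_i+d_{ij}(\mathcal P_\sigma u)_j+a_{ij}u_j .$$
Integrating over a time $\sigma^m$ gives $\min_{Z_{q-1}}u_i\ge c\sigma^m\min_{Z_q}u_j$ for $q\ge2$. Starting from (3.12) and following paths of length at most $l-1$, we get
$$u(\cdot,t_k)\ge c\sigma^{ml}\Pi_k(t_k)\,a\mathbf 1\qquad\text{on }\Omega' .$$

Iterate over $k$ and then over periods. The period map of $L_\sigma$ has spectral radius at least
$$(c\sigma^{ml})^n\exp\bigl(\sigma^{2-m}(\bar\mu-2\eta)/\tau\bigr).$$
Since $\sigma^{m-2}\ln\sigma\to0$, we obtain $\liminf\sigma^{m-2}s(L_\sigma)\ge\bar\mu-2\eta$. Let $\eta\to0$. ∎

*Proof of Proposition 1.6.* Take $\Omega=(-1,7)$, $l=2$, $A=0$, all $c_{ij}=1/2$, and a common even kernel $k$. Let
$$d_1=e^g,\qquad d_2=e^{-g},\qquad g(x)=\sum_{n\ge1}2^{-n\beta}\cos(2^nx).$$
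The Weierstrass function $g$ is $\beta$-Hölder. Parseval's identity, keeping one frequency with $2^n|y|\in[1,2]$, gives
$$\int_0^{2\pi}|g(x+y)-g(x)|^2dx\ge c|y|^{2\beta}\qquad\text{for small } y .$$

Let $\kappa_\sigma$ be the largest eigenvalue of the compact symmetric operator
$$\psi\mapsto\int_\Omega k_\sigma(x-y)\cosh\bigl(g(x)-g(y)\bigr)\psi(y)\,dy ,$$
and let $\psi$ be its positive continuous eigenfunction. In the Rayleigh quotient, use a nonnegative function in $C_c^\infty(\Omega)$ equal to $1$ near $[0,2\pi]$. Since $\cosh y\ge1+y^2/2$, we get
$$\kappa_\sigma\ge1+c\sigma^{2\beta}-C\sigma^2 .$$
For $\varphi_i=\psi/d_i$, direct substitution gives $(L_\sigma\varphi)_i=\sigma^{-m}(\kappa_\sigma-1)d_i\varphi_i$. As $\beta<1$, Lemma 2.1 gives $s(L_\sigma)\ge c\sigma^{2\beta-m}$ for small $\sigma$. ∎

## 4. Application to a stem cell model

Consider the multigenotype model of [22, Section 4.2] with density-dependent removal and convolution kernels:
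$$
\tau\partial_tu_i=\sum_jc_{ij}d_j(x,t)\int_\Omega k_{j,\sigma}(x-y)u_j(y,t)\,dy-d_i(x,t)u_i-\kappa_i(x,t)u_i^{n+1},\qquad n>0 .
$$
Here the $d_i$ are proliferation rates, $\mathbf C$ is irreducible, and the kernels satisfy (H4) and do not depend on $t$. The linearization at zero is $L_\sigma$ with $m=0$, $D=\mathbf CD_0$ and $A=0$. For $l\ge2$ it is strongly coupled, so the small-range results of [22] do not apply. Put
$$\mathcal R(p)=r\bigl(\mathbf C\operatorname{diag}(\hat k_i(p))\bigr),\qquad \mathcal R_*=\min_{p\in\mathbb R^N}\mathcal R(p).$$

**Corollary 4.1.** *Let $\underline d=\min_{i,Q}d_i$ and $\bar d=\max_{i,Q}d_i$. Then $\lim_{\sigma\to0^+}s(L_\sigma)$ lies between $(\mathcal R_*-1)\underline d$ and $(\mathcal R_*-1)\bar d$. In particular, for small $\sigma$, the zero state is linearly stable if $\mathcal R_*<1$ and linearly unstable if $\mathcal R_*>1$.*

*Proof.* If $y\gg0$ is a left Perron vector of $\mathbf C\operatorname{diag}(\hat k_i(p))$, then $y^TB=(\mathcal R(p)-1)y^TD_0$. Differentiating $y\cdot u$ along positive solutions of $\tau u'=Bu$ shows that $H(x,p)$ lies between $(\mathcal R(p)-1)\underline d$ and $(\mathcal R(p)-1)\bar d$.

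The inequality $\mathcal R(p)\ge\mathcal R_*$ gives the lower bound for $\mathfrak c(H)$. The test function $p_*\cdot x$, where $p_*$ minimizes $\mathcal R$, gives the upper bound. Now apply Theorem 1.4. ∎

The threshold does not depend on the proliferation rates or on the frequency. For centered kernels, $\mathcal R_*=r(\mathbf C)$. For a common kernel with nonzero mean, $\mathcal R_*<r(\mathbf C)$, so a bias in the transitions affects stability however short their range.
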